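# Regression over All Acyclic Joins in Input-Sparsity Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Jayaram, Samadian, Woodruff and Ye asked whether regression over a database join can be solved in time proportional to the sparsity of the input tables. They answered the question for least squares on two tables. We answer it for every acyclic join and every $\ell_p$ loss, $0<p<\infty$.

For least squares on $m$ tables of total size $S$ with $d$ features, our running time is $\tilde O(S+d^\omega+dm)$. It does not depend on the size of the join or on its condition number, even logarithmically. We also construct one coreset that is valid for all monotone losses of at most quadratic growth. For cyclic joins, we show that approximate regression has the same exponent in the database size as testing whether the join is empty.

The main tool is a linear-size family of random join rows such that every join row is a short signed sum of members of the family.

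## 1. Introduction

### Setting

An acyclic join consists of tables $T_1,\dots,T_m$ and a tree on $[m]$. For each tree edge $e=\{i,j\}$, each tuple $t\in T_i\cup T_j$ has a key $k_e(t)$. The join is
$$J=\{z\in T_1\times\dots\times T_m:\ k_e(z_i)=k_e(z_j)\text{ for all edges }e=\{i,j\}\}.$$

Each of the $d$ numerical columns, including the response, is assigned to one table. A tuple $t$ has a feature vector $f_t\in\mathbb R^d$ supported on the columns of its table. The design matrix $A$ has $N=|J|$ rows,
$$a(z)=\sum_j f_{z_j}\qquad(z\in J).$$

Let $n=\max_j|T_j|$, so that $N$ can be as large as $n^m$. Let $\mathrm{nnz}$ be the total number of nonzero entries of the vectors $f_t$. The input size, counting tuples, keys and nonzeros, is
$$S=\mathrm{nnz}+\sum_j(1+\deg j)|T_j|\le \mathrm{nnz}+3mn.$$
We may assume $d\le S$ and $A\ne0$.

We count operations on a real RAM with unit-cost arithmetic, powers and random numbers. The exponent $p$ is fixed, $0<\varepsilon<1/2$, and $\omega\in(2,3]$ is any valid matrix multiplication exponent. The notation $\tilde O$ hides powers of $\log(S/\varepsilon)$. It does not hide $\log N$.

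An **$\ell_p$ coreset** is a list of rows $z^{(i)}\in J$ with weights $w_i\ge0$ such that
$$\sum_i w_i|a(z^{(i)})\cdot x|^p=(1\pm\varepsilon)\|Ax\|_p^p\qquad\text{for all }x\in\mathbb R^d.$$
This is a subspace embedding by row sampling. It reduces $\ell_p$ regression, with any constraints or nonnegative regularizer, to a small explicit problem.

### Previous results

**One table.** Lewis weight sampling gives a coreset of size $r=\tilde O(d^{\max(1,p/2)}/\varepsilon^2)$ in time $\tilde O(\mathrm{nnz}+d^\omega)$ [CP15, JLS22, WY23]. The dependence of $r$ on $d$ is optimal up to logarithms [LWW21].

**Two tables.** For $p=2$, [JSWY21] computes a subspace embedding in time $\tilde O((S+d^5)/\varepsilon^2)$ or $\tilde O((nd+d^3)/\varepsilon^2)$. Input-sparsity time was also known for the matrix of all pairwise differences of one table, for $1\le p\le2$ [DJSSW19].

**General acyclic joins.** The exact least-squares methods [SOC16, ANNOS18, OVŽ22] pay a factor polynomial in $d$ per tuple in the worst case. Factorized gradient methods [KNP15] have cheap iterations, but the number of iterations depends on the conditioning. The general sketch of [JSWY21] does not improve on the exact methods without ridge regularization, as its authors note. They raise the hope of time close to $O(mn)$ for sparse tables. For other losses, the relational coresets of [CYHD22] incur additive error.

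I know of no earlier input-sparsity subspace embedding for general three-table joins, for any $p$.

### New results

All algorithms succeed with probability at least $0.9$. Put $\bar p=\max(1,p)$. Let $c_2=1$, and let $c_p=1+\bar p$ for $p\ne2$.

**Theorem 1.** For every $p\in(0,\infty)$ and every acyclic join, an $\ell_p$ coreset of size $r=\tilde O(d^{\max(1,p/2)}/\varepsilon^2)$ can be computed in time
$$\tilde O\big(S+d^\omega+r(d+m^{c_p})\big).$$

For a fixed query, this is the single-table running time plus the time to write the output. Averaging over Gaussian $x$ shows that the coreset also preserves $\sum_z\|X^\top a(z)\|_2^p$ for every matrix $X$. It therefore applies to PCA and $\ell_p$ subspace approximation as well.

**Corollary 2.** Least squares over any acyclic join can be solved to relative error $\varepsilon$ in time
$$\tilde O(S+d^\omega+dm)+O\big((S+d^2)\log(1/\varepsilon)\big),$$
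where the first term does not depend on $\varepsilon$.

Even for two tables, this replaces $d^5$ by $d^\omega$.

Let $\mathcal M$ be the class of nondecreasing functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(\lambda u)\le\lambda^2\phi(u)$ for all $\lambda\ge1$. It contains the Huber, Tukey and Cauchy losses and the $\ell_p$ losses for $0\le p\le2$. A function on $\mathbb R$ is quasiconvex if its sublevel sets are intervals. Put $\Lambda=\lceil\log_2 2N\rceil$.

**Theorem 3 (one coreset for all robust losses).** For every acyclic join, one can compute $r=\tilde O(d^3m^3\Lambda^4/\varepsilon^2)$ weighted rows in time $\tilde O(S\Lambda+r(d+m))$ with the following property. Simultaneously for all $x$, all $\phi\in\mathcal M$, and all quasiconvex $h$ with $0\le h(u)\le\phi(|u|)$,
$$\Big|\sum_i w_i\,h(a(z^{(i)})\cdot x)-\sum_{z\in J}h(a(z)\cdot x)\Big|\le\varepsilon\sum_{z\in J}\phi(|a(z)\cdot x|).$$

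Taking $h=\phi(|\cdot|)$ gives relative error. For a fixed query the time is $\tilde O(S+d^4/\varepsilon^2)$. Section 6 also derives consequences for logistic regression and SVMs.

For cyclic queries, features are attached to tuples in the same way. Repeated occurrences of a table count as separate tables.

**Theorem 4 (arbitrary joins).** Fix a join query, possibly cyclic, and fix $p\in(0,\infty)$.

(a) An $\ell_p$ coreset with the size $r$ of Theorem 1 can be computed in time $\tilde O(\mathrm{nnz}+n^{\mathrm{subw}}+d^\omega+rd)$, where $\mathrm{subw}$ is the submodular width of the query.

(b) Suppose some algorithm decides emptiness of this join, on tables of size at most $n$, in time $\mathcal T\ge n$. For integer features bounded by $\Delta$ in absolute value, an $\ell_p$ coreset can then be computed in time
$$\mathcal T\cdot\mathrm{poly}(d,\log\Delta,\log n,1/\varepsilon).$$

Conversely, take zero features and an all-ones response. The optimal cost is $|J|$, so a coreset or any relative approximation of the cost decides emptiness. Hence, when $d,\log\Delta,1/\varepsilon=n^{o(1)}$, approximating the regression cost and testing emptiness have the same exponent for every join query.

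### Approach

Features from different tables can cancel, so the size of $f_t\cdot x$ says little about the importance of $t$. Section 2 removes this obstacle by rewriting each row as a sum of terms that are, up to sign, random join rows themselves. This yields a rough ellipsoidal approximation of $\|Ax\|_p$ (Section 3) and a sampler (Section 4). Section 5 turns these two primitives into Lewis-type weights without enumerating the rows.

## 2. The skeleton of a join

Call tuples and keys **items**, regarding keys on different edges as distinct. Each row $z\in J$ contains exactly $L=2m-1$ items, namely $m$ tuples and $m-1$ keys. We write $v\in z$ for this relation.

Let $N_v$ be the number of rows containing $v$. After sorting by keys, the standard two-pass counting algorithm [Yan81] computes all $N_v$ in time $O(S)$. Discard the items with $N_v=0$. At most $S$ items remain.

Given the key on an edge, the two sides of a uniform join row are independent. So we can sample a uniform row containing $v$ by walking outward from $v$. On entering table $j$ through key $k$, we choose a tuple $t\in T_j$ with that key with probability $N_t/N_k$. Using prefix sums, one walk takes time $O(m\log S)$.

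We now couple all these walks. For each key $k$ on an edge $e$, and each endpoint $j$ of $e$, independently choose a pointer $\mathrm{ptr}(k,j)\in T_j$ from the distribution just described. Let $z^v\in J$ be the row obtained by following pointers outward from $v$. The **skeleton** is the family of vectors
$$b_t=a(z^t)\quad\text{for tuples }t,\qquad b_k=-a(z^k)\quad\text{for keys }k.$$
The signs are those of the junction-tree formula for graphical models. The shared pointers are a random-map coupling of the kind used in [PW96].

**Lemma 5.**

(a) For every choice of pointers and every $z\in J$,
$$a(z)=\sum_{v\in z}b_v.$$

(b) For every function $F:J\to\mathbb R$,
$$\mathbb E\sum_v N_vF(z^v)=L\sum_{z\in J}F(z).$$

(c) Any one $b_v$ can be computed in time $O(d+m)$. Given $x$, all the numbers $b_v\cdot x$ can be computed in time $O(S)$.

*Proof.* For a key $k$ on $e=\{i,j\}$, let $g(k,j)$ be the sum of the features reached from $k$ on the $j$-side of $e$. For such a key, and for a tuple $t\in T_i$,
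$$b_k=-g(k,i)-g(k,j),\qquad b_t=f_t+\sum_{j'\sim i}g(k_{\{i,j'\}}(t),j').\tag{1}$$
Sum (1) over the items of $z$. Each $g$-term occurs once with each sign, leaving $\sum_j f_{z_j}$. This proves (a).

A walk uses each edge once, and pointers on different edges are independent. So $z^v$ is uniform among the rows containing $v$. Every row contains $L$ items, which gives (b).

For (c), a single $b_v$ is found by following pointers. To compute all inner products, root the tree and work with the scalars $g(k,j)\cdot x$. For $t=\mathrm{ptr}(k,j)$,
$$g(k,j)=f_t+\sum_{j'\sim j,\ j'\ne i}g(k_{\{j,j'\}}(t),j')=b_t-g(k,i).\tag{2}$$
Use the first expression bottom-up for the values directed away from the root. Each tuple is used at most once in this pass. Then go top-down, using (1) for the values $b_v\cdot x$ and the second expression in (2) for the remaining $g$-values. The total cost is $O(S)$. ∎

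The skeleton can be dense even when the tables are sparse, so we never write it down.

## 3. A rough ellipsoid

For $G\succeq0$, define
$$\theta_G(b)=\sup_x\frac{(b\cdot x)^2}{x^\top Gx}\in[0,\infty],$$
with $0/0=0$ throughout. For an indexed family $R$ of vectors, put $G_R=\sum_{b\in R}bb^\top$. The numbers $\theta_{G_R}(b)$ for $b\in R$ are the leverage scores of $R$. Each is at most $1$, and their sum is at most $d$.

The next two lemmas are the repeated-halving method of [CLMMPS15]. We include proofs to check that the access given by Lemma 5(c) suffices.

**Lemma 6.** If $R$ contains each vector $b$ of a finite family independently with probability $q_b$, then
$$\mathbb E\sum_b q_b\min(1,\theta_{G_R}(b))\le2d.$$

*Proof.* Adding $b\notin R$ to $R$ changes its score from $\theta$ to $\theta/(1+\theta)$, interpreted as $1$ if $\theta=\infty$. So in all cases
$$\min(1,\theta_{G_R}(b))\le2\theta_{G_{R\cup\{b\}}}(b).$$
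The right side is independent of the event $b\in R$. The expectation in the lemma is therefore at most $2\,\mathbb E\sum_{b\in R}\theta_{G_R}(b)\le2d$. ∎

**Lemma 7.** Let $B$ consist of arbitrarily rescaled rows $b_v$, for any set of items $v$. With high probability:

(a) Given $G\succeq0$, the scores $\theta_G(b)$ of all rows of $B$ can be estimated within a factor $2$ in time $\tilde O(S+d^\omega)$.

(b) A matrix $G$ with $\frac12B^\top B\preceq G\preceq2B^\top B$ can be found in time $\tilde O(S+d^\omega+dm)$.

*Proof.* (a) The score is infinite exactly when $b\not\perp\ker G$. One product of $B$ with a random kernel vector detects all such rows.

Otherwise the score is $b_P^\top G_{PP}^{-1}b_P$, where $P$ indexes a column basis of $G$. Factor $G_{PP}^{-1}$ and apply a Gaussian Johnson–Lindenstrauss map. This needs $\tilde O(1)$ products with $B$. Kernels, column bases, inverses and Cholesky factors take $O(d^\omega)$ operations.

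(b) Form sets $R_0\supseteq R_1\supseteq\cdots$, where $R_0$ contains all rows and each step keeps each row with probability $1/2$. With high probability the sets are empty after $\tilde O(1)$ steps.

Work backwards. Given a factor-2 approximation of $G_{R_{l+1}}$, part (a) estimates $\min(1,\theta_{G_{R_{l+1}}}(b))$ within a factor $4$ for all $b\in R_l$. These numbers dominate the leverage scores of $R_l$. By the matrix Chernoff bound, sampling according to the estimates with logarithmic oversampling gives a factor-2 approximation of $G_{R_l}$.

By Lemma 6, the numbers have expected sum at most $4d$ at each level. So with constant probability only $\tilde O(d)$ rows are sampled in total. Restart whenever this budget would be exceeded. Writing down the sampled rows and their Gram matrices costs $\tilde O(d(d+m)+d^\omega)$. ∎

Restricting $A$ to a column basis preserves its column space, and hence its coresets. Our first primitive is the following.

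> **(P1)** Find a column basis of $A$. For $A$ restricted to these columns, find $H\succ0$ and $\kappa\ge2$ such that
> $$\|Ax\|_p\le(x^\top Hx)^{1/2}\le\kappa\|Ax\|_p\qquad\text{for all }x.$$

**Lemma 8.** For an acyclic join, (P1) can be implemented with $\kappa=S^{O(1)}$ in time $\tilde O(S+d^\omega+dm)$, with probability $0.98$.

*Proof.* Let $B$ have rows $N_v^{1/p}b_v$. By Lemma 5(a),
$$\|Ax\|_p^p\le L^{\bar p-1}\sum_z\sum_{v\in z}|b_v\cdot x|^p=L^{\bar p-1}\|Bx\|_p^p.$$
Each row of $B$ is also a multiple of a row of $A$. So $\ker A=\ker B$.

For the reverse inequality, choose a basis $(x_i)$ of $\mathbb R^d/\ker A$ with maximal absolute determinant subject to $\|Ax_i\|_p=1$. This choice does not depend on the pointers. By Cramer's rule, every $x=\sum_i\alpha_ix_i$ satisfies $|\alpha_i|\le\|Ax\|_p$.

Lemma 5(b) gives $\mathbb E\sum_i\|Bx_i\|_p^p\le Ld$. By Markov's inequality, with probability $0.99$ we have, for all $x$,
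$$\|Bx\|_p^p\le d^{\bar p-1}\|Ax\|_p^p\sum_i\|Bx_i\|_p^p\le100Ld^{\bar p}\|Ax\|_p^p.$$

Finally, $B$ has at most $S$ rows, so $\|Bx\|_p$ and $\|Bx\|_2$ agree within a factor $S^{|1/p-1/2|}$. Compute $G$ by Lemma 7(b), restrict to a column basis of $G$, and rescale. ∎

## 4. Sampling by a Euclidean norm

In Sections 4 and 5, $A$ has full column rank and sums omit its zero rows. For $Q\succ0$, put
$$\nu_Q(z)=\big(a(z)^\top Q^{-1}a(z)\big)^{1/2}.$$
Fix a sufficiently small constant $\eta_0>0$ depending on $p$. Our second primitive is the following.

> **(P2)** The input is $Q\succ0$, a number of samples $r$, an accuracy $\xi$ and an error $\delta$. For some function $\tilde\nu$ with $\tilde\nu(z)=(1\pm\eta_0)\nu_Q(z)$ for all $z$, let $\tilde Z=\sum_z\tilde\nu(z)^p$. Return $r$ independent rows with law $\tilde\nu(z)^p/\tilde Z$, their values $\tilde\nu(z)$, and an estimate $\hat Z=(1\pm\xi)\tilde Z$. The output may deviate from this specification by $\delta$ in total variation.

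**Lemma 9.** For an acyclic join, (P2) can be implemented in time
$$\big(S+d^\omega+(r+\xi^{-2})m^{c_p}\big)\log^{O(1)}\!\big(Sr/(\xi\delta)\big).$$

*Proof.* **Dimension reduction.** Write $Q^{-1}=VV^\top$. Let $Y=VW$, where $W$ is $d\times K$ with independent $\mathcal N(0,1/K)$ entries. Put $\nu'(z)=\|Y^\top a(z)\|_2$.

Call $z$ bad if $\nu'(z)\notin(1\pm\eta_0)\nu_Q(z)$. Chi-square tail bounds give
$$\mathbb E\sum_{z\text{ bad}}\big(\nu_Q(z)^p+\nu'(z)^p\big)\le O(e^{-\Omega(K)})\sum_z\nu_Q(z)^p.$$
For $K=O(\log(1/\delta'))$, the sum over bad rows is thus at most $\delta'\sum_z\nu_Q(z)^p$ with probability $1-\delta'$.

Define $\tilde\nu=\nu_Q$ on bad rows and $\tilde\nu=\nu'$ elsewhere. The laws proportional to $\nu'^p$ and $\tilde\nu^p$ are within $O(\delta')$ in total variation. Both give the bad rows mass $O(\delta')$, and their normalizers agree within a factor $1\pm O(\delta')$.

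Take $\delta'$ to be a small multiple of $\delta\xi/r$. It now suffices to sample proportionally to $\nu'^p$ and to estimate $Z'=\sum_z\nu'(z)^p$. This argument uses no union bound over the $N$ rows.

**General $p$.** Draw a fresh skeleton. In time $O(SK)$, compute all vectors $Y^\top f_t$ and all numbers $\beta_v=\|Y^\top b_v\|_2^p$. Put $U=\sum_vN_v\beta_v$.

Lemma 5(b) gives $\mathbb EU=LZ'$. Keep the skeleton with the smallest $U$ among $O(\log(1/\delta'))$ attempts. Then $U\le2LZ'$ with probability $1-\delta'$.

One trial chooses an item $v$ with probability $N_v\beta_v/U$, and then a fresh uniform row $z$ containing $v$. It proposes $z$ with probability $u(z)/U$, where $u(z)=\sum_{v\in z}\beta_v$.

Lemma 5(a) gives $\nu'(z)^p\le L^{\bar p-1}u(z)$. We may therefore accept $z$ with probability $\nu'(z)^p/(L^{\bar p-1}u(z))$. Accepted rows have exactly the required law, and a trial accepts with probability
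$$\frac{Z'}{L^{\bar p-1}U}\ge\frac1{2L^{\bar p}}.$$
A trial costs $O(m(K+\log S))$. The acceptance frequency in $O(L^{\bar p}\xi^{-2}\log(1/\delta'))$ further trials estimates $Z'$.

**The case $p=2$.** Here we avoid rejection by extending the two-table sampler of [JSWY21]. Choose a column $y$ of $Y$ with probability proportional to $\|Ay\|_2^2$. Then sample $z$ proportionally to $(a(z)\cdot y)^2$ as follows.

Root the tree. For a tuple $t$, consider the part of $a(z)\cdot y$ contributed by the subtree of its table. Let $\alpha_t$ and $V_t$ be its mean and variance for a uniform row containing $t$. Define the same quantities for keys. One bottom-up pass per column $y$ computes all of them, and also $\|Ay\|_2^2$, in time $O(S)$.

Reveal $z$ from the root down. Suppose table $j$ is next. Under the uniform law conditioned on the revealed tuples, the part of $a(z)\cdot y$ outside the subtree of $j$ is independent of the part inside. Its mean $\alpha_*$ and variance $V_*$ can be maintained in constant time per edge. Among the tuples with the required key, we must choose $t$ with probability proportional to
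$$N_t\big((\alpha_*+\alpha_t)^2+V_*+V_t\big).$$
Prefix sums of $N_t$, $N_t\alpha_t$ and $N_t(\alpha_t^2+V_t)$ let us do this by binary search. A sample costs $O(m\log S)$. ∎

## 5. From the two primitives to a coreset

We use one theorem on Lewis weight sampling.

**Fact 10** ([WY23]). Let $C$ be an $n_0\times d$ matrix whose leverage scores are all at most $D/n_0$, where $D$ is an integer with $d\le D\le n_0$. There is a number $\bar r=\varepsilon^{-2}D^{\max(1,p/2)}\log^{O(1)}n_0$ with the following property. If $\bar r\le n_0$, then keeping each row independently with probability $\bar r/n_0$ and weight $n_0/\bar r$ gives an $\ell_p$ coreset of $C$ with probability $0.99$.

In [WY23] this is stated for one-sided Lewis weights whose sum is of the order of the dimension (Theorem 1.3 for $p>2$, and the appendix for $p<2$). These are weights $w$ that dominate the leverage scores of $\mathrm{diag}(w)^{1/2-1/p}C$. To obtain our form, apply the theorem to $\mathrm{diag}(C,I_D)$, with weight $D/n_0$ on the first block and weight $1$ on the second. The case $p=2$ is the matrix Chernoff bound.

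The next proposition uses nothing about joins. Its iteration is inspired by the fixed-point method of [CP15] and the chain of regularizers in [KLMMS14].

**Proposition 11.** Suppose we are given the output of (P1) and access to (P2). With probability $0.95$, we can compute an $\ell_p$ coreset of size
$$r=\varepsilon^{-2}d^{\max(1,p/2)}\log^{O(1)}(d\kappa/\varepsilon).$$
The algorithm uses:

- $\ell=O(\log(d\kappa))$ calls to (P2), each with $d\log^{O(1)}(d\kappa)$ samples and constant $\xi$;
- one call with $r$ samples and $\xi=\varepsilon/5$;
- $d^\omega\log^{O(1)}(d\kappa)$ further operations, besides writing down the sampled rows.

Every queried matrix satisfies $2^{-\ell}dH\preceq Q\preceq dH$.

*Proof.* Define
$$Z(Q)=\sum_z\nu_Q(z)^p,\qquad \Phi(Q)=\sum_z\nu_Q(z)^{p-2}a(z)a(z)^\top.$$
We first find $Q$ such that
$$Z(Q)=O(d\ell)\qquad\text{and}\qquad Q\preceq O(1)\,\Phi(Q).\tag{3}$$

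Let $\gamma=\max(1,2^{1-p/2})<2$. Choose $\eta\in(0,1/2]$ so that $\rho=(2+\eta)/4$ satisfies $\rho\gamma<1$. Write $\nu_s,Z_s,\Phi_s$ for the quantities associated with $Q_s$.

Start with $Q_0=dH$. At step $s$, compute a matrix $M_s\succeq Q_s$ with
$$(1-\eta)(Q_s+\Phi_s)\preceq M_s\preceq(1+\eta)(Q_s+\Phi_s),\tag{4}$$
and set
$$Q_{s+1}^{-1}=Q_s^{-1}+M_s^{-1}.$$
Then $Q_s/2\preceq Q_{s+1}\preceq Q_s$, so $\nu_s^2\le\nu_{s+1}^2\le2\nu_s^2$.

**Step 1: $Z_s$ stays small.** Let $y_1,\dots,y_d$ be an $H$-orthonormal basis. Then
$$\nu_0(z)^2=\frac1d\sum_i(a(z)\cdot y_i)^2\le\max_i(a(z)\cdot y_i)^2.$$
Hence $Z_0\le\sum_i\|Ay_i\|_p^p\le d$.

For $u\in[0,1]$ we have $(1+u)^{p/2}\le1+2^{p/2}u$. Apply this with $u=a(z)^\top M_s^{-1}a(z)/\nu_s(z)^2$. Since $M_s\succeq\Phi_s/2$,
$$Z_{s+1}\le Z_s+2^{p/2}\operatorname{tr}(M_s^{-1}\Phi_s)\le Z_s+2^{1+p/2}d.$$
Thus $Z_s=O(d(s+1))$.

**Step 2: computing $M_s$.** For a row sampled by (P2) with input $Q_s$, put $X=\tilde Z\,a(z)a(z)^\top/\tilde\nu(z)^2$. Cauchy–Schwarz gives $a(z)a(z)^\top\preceq\nu_s(z)^2Q_s$. Therefore
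$$0\preceq X\preceq O(Z_s)Q_s,\qquad \mathbb EX=(1\pm O(\eta_0))\Phi_s,$$
the latter in the semidefinite order.

In particular, $Q_s+X$ is at most $O(1+Z_s)$ times its own mean. By the matrix Chernoff bound, the average of $O(d\ell\log(2d\ell))$ copies satisfies (4), except with probability $1/(1000\ell)$. This remains true with $\hat Z$ in place of $\tilde Z$, provided $\eta_0$ and $\xi$ are small enough constants. The average is always $\succeq Q_s$. We also set $\delta=1/(1000\ell)$ in each call.

**Step 3: convergence.** The matrix harmonic–arithmetic mean inequality and (4) give
$$Q_{s+1}\preceq\tfrac14(Q_s+M_s)\preceq\rho Q_s+\Phi_s.$$
The bounds on $\nu_{s+1}/\nu_s$ give $\Phi_s\preceq\gamma\Phi_{s+1}$, both for $p\ge2$ and for $p<2$. Unrolling the recurrence,
$$Q_\ell\preceq\rho^\ell Q_0+\frac{\gamma}{1-\rho\gamma}\Phi_\ell.\tag{5}$$

Cauchy–Schwarz also gives $\|Ax\|_p^2\le Z_\ell^{2/p}\,x^\top Q_\ell x$. Together with (P1), this implies
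$$Q_0\preceq d\kappa^2Z_\ell^{2/p}Q_\ell.$$
Since $Z_\ell=O(d\ell)$, a suitable $\ell=O(\log(d\kappa))$ ensures $\rho^\ell Q_0\preceq Q_\ell/2$. Now (5) proves (3) for $Q=Q_\ell$.

**Step 4: the final sample.** For the analysis, change coordinates so that $Q=I$. Sample $z$ by (P2) and put $c=a(z)/\tilde\nu(z)$. By (3), there is a known integer $D=O(d\ell)$, with $D\ge d$, such that
$$\|c\|_2\le2,\qquad \mathbb E\,cc^\top\succeq I/D,\qquad \tilde Z\,\mathbb E|c\cdot x|^p=\|Ax\|_p^p.$$
For unit $x$ it follows that $\mathbb E|c\cdot x|^p\ge D^{-\max(1,p/2)}/4$. For $p\le2$ this uses $|c\cdot x|\le2$, and for $p>2$ it is Jensen's inequality.

Imagine a matrix $C$ of $n_0=\mathrm{poly}(D/\varepsilon)$ independent copies of $c$. On the unit sphere, the functions $x\mapsto|c\cdot x|^p$ are uniformly bounded and uniformly Hölder continuous. Apply Hoeffding's inequality on a net, and the matrix Chernoff bound. With probability $0.99$,
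$$\|Cx\|_p^p=(1\pm\varepsilon/5)\,n_0\,\mathbb E|c\cdot x|^p\ \text{ for all }x,\qquad C^\top C\succeq\frac{n_0}{2D}I.$$
The leverage scores of $C$ are then at most $8D/n_0$. So Fact 10 applies, with accuracy $\varepsilon/5$.

We never need to generate $C$. The rows kept in Fact 10 are simply $r$ independent copies of $c$, where $r\sim\mathrm{Bin}(n_0,\bar r/n_0)$. We draw only these, and $r=O(\bar r)$ with probability $0.99$. Giving each sampled row $z$ the weight $\hat Z/(\bar r\,\tilde\nu(z)^p)$ yields distortion $(1\pm\varepsilon/5)^3$. ∎

**Proof of Theorem 1.** Combine Lemmas 8 and 9 with Proposition 11. Here $\log\kappa=O(\log S)$, and writing down a sampled row costs $O(d+m)$. ∎

**Proof of Corollary 2.** For every $y$,
$$A^\top Ay=\sum_tN_t\,\mathbb E[a(z)\cdot y\mid t\in z]\,f_t,$$
where $z$ is uniform on $J$. The conditional means equal $\mathbb E[b_t\cdot y]$. They satisfy (1) and (2) with each pointer replaced by an average over its distribution. So $A^\top Ay$ can be computed in time $O(S)$.

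Write $A=[X,y_0]$, and apply Theorem 1 with accuracy $1/10$. This gives $G=(1\pm\frac1{10})X^\top X$ and a solution $x_0$ whose squared cost is at most twice the optimum. Restrict $X$ to a column basis, read off from $G$. Then iterate
$$x_{s+1}=x_s+G^{-1}X^\top(y_0-Xx_s).$$

Let $x^*$ be the minimizer. Each step costs $O(S+d^2)$ and divides $\|X(x_s-x^*)\|_2$ by at least $9$. The excess squared cost equals $\|X(x_s-x^*)\|_2^2$, so $O(\log(1/\varepsilon))$ steps suffice. ∎

## 6. One coreset for all robust losses

We use sensitivity sampling [LS10]. Let $\mu$ be the uniform distribution on $J$ and let $\pi_v=N_v/N$, so that $\sum_v\pi_v=L$. Define
$$\psi(u)=\min(1,u^2),\qquad \Psi(x)=\mathbb E_\mu\psi(a\cdot x),\qquad \sigma(z)=\sup_x\frac{\psi(a(z)\cdot x)}{\Psi(x)}.$$
For $C\ge1$, it is immediate that
$$u^2\le C\sum_iu_i^2\quad\Longrightarrow\quad\psi(u)\le C\sum_i\psi(u_i).\tag{6}$$

The single function $\sigma$ controls every $\phi\in\mathcal M$:
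$$\phi(|a(z)\cdot x|)\le\max(1,\sigma(z))\ \mathbb E_\mu\phi(|a\cdot x|).\tag{7}$$
To see this, let $u=|a(z)\cdot x|$. If $u=0$, use monotonicity. Otherwise $\phi(u')\ge\phi(u)\psi(u'/u)$ for all $u'\ge0$. Hence $\mathbb E_\mu\phi(|a\cdot x|)\ge\phi(u)\Psi(x/u)\ge\phi(u)/\sigma(z)$.

Bounds of the next kind appear in [MMWY22]. Here is a short proof.

**Lemma 12.** $\mathbb E_\mu\sigma\le1+8d\ln N$.

*Proof.* Let $W=\{\sigma>s\}$, and suppose $\mu(W)>0$. Draw $4d$ independent uniform rows $a_1,\dots,a_{4d}$ from $W$. The expected leverage score of $a_1$ among them is at most $1/4$.

So with probability at least $1/2$, this score is at most $1/2$. In that case $(a_1\cdot x)^2\le\sum_{i\ge2}(a_i\cdot x)^2$ for all $x$. Fix a first row $z\in W$ for which the conditional probability of this event is at least $1/2$.

Apply (6) and take expectations. For every $x$,
$$\tfrac12\psi(a(z)\cdot x)\le4d\,\Psi(x)/\mu(W).$$
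Thus $s<\sigma(z)\le8d/\mu(W)$. Since $\sigma\le N$, integrating the bound $\mu(\sigma>s)\le8d/s$ proves the lemma. ∎

**Proof of Theorem 3.**

**Step 1: a level for each item.** Draw a skeleton. For $l=0,\dots,\Lambda$, let $R_l$ contain each item $v$ independently with probability $\min(1,2^l\pi_v)$. Put $G_l=\sum_{v\in R_l}b_vb_v^\top$.

By Lemma 7, we can estimate all the scores $\theta_{G_l}(b_v)$ within a factor $4$ in total time $\tilde O(\Lambda(S+d^\omega+dm))$. Let $l(v)$ be the first level at which the estimate for $v$ is at most $4$. It exists because $R_\Lambda$ contains every item. Then
$$\theta_{G_{l(v)}}(b_v)\le16,\qquad \theta_{G_l}(b_v)>1\ \text{ for }l<l(v).$$

Put $U=\sum_v\pi_v2^{l(v)}$. Since $2^{l(v)}=1+\sum_{l<l(v)}2^l$,
$$U\le L+\sum_{l<\Lambda}\sum_v2^l\pi_v\,\mathbf 1[\theta_{G_l}(b_v)>1].$$
If $\theta_{G_l}(b_v)>1$, then $v\notin R_l$, so its sampling probability was $2^l\pi_v<1$. By Lemma 6, the right side has expectation at most $L+2d\Lambda$. Thus $U=O(m+d\Lambda)$ with probability $0.99$.

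**Step 2: the levels bound the sensitivities.** Lemma 5(b) gives
$$\mathbb E\sum_l2^{-l}\sum_{v\in R_l}\sigma(z^v)\le(\Lambda+1)L\,\mathbb E_\mu\sigma.$$
Put $\Gamma=100(\Lambda+1)L(1+8d\ln N)$. By Lemma 12, with probability $0.99$ we have $\sum_{v\in R_l}\sigma(z^v)\le2^l\Gamma$ for all $l$. Then (6) gives, for all $v$ and $x$,
$$\psi(b_v\cdot x)\le16\sum_{v'\in R_{l(v)}}\psi(b_{v'}\cdot x)\le16\,\Gamma\,2^{l(v)}\Psi(x).$$

Let $u(z)=\sum_{v\in z}2^{l(v)}$, and let $u'(z)$ be the largest power of two not exceeding $u(z)$. Lemma 5(a) gives $(a(z)\cdot x)^2\le L\sum_{v\in z}(b_v\cdot x)^2$. Another application of (6) yields
$$\max(1,\sigma(z))\le32L\Gamma u'(z).\tag{8}$$

**Step 3: sampling.** Choose an item $v$ with probability $\pi_v2^{l(v)}/U$, and then a uniform row $z$ containing $v$. Keep $z$ with probability $u'(z)/u(z)$, and otherwise output a dummy symbol. The resulting law is $P(z)=u'(z)/(NU)$.

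Repeat this $r$ times. Let $\hat P$ be the empirical law, and give each kept row the weight $NU/(r\,u'(z))$.

The values of $u'$ partition $J$ into $K\le\Lambda+\log_2L+1$ strata. A *range* is a set of the form
$$\{z\text{ in a given stratum}:\ a(z)\cdot x\notin I\},$$
where $I$ is an interval. A shattered set must lie in one stratum, and there each range is a union of two halfspaces. So the ranges have VC dimension $O(d)$.

We use the relative approximation theorem [LLS01, HS11]. It says that $r=O(d\log(1/\alpha)/(\alpha\varepsilon^2))$ samples ensure, with probability $0.99$,
$$|\hat P(W)-P(W)|\le\tfrac\varepsilon2\big(P(W)+\alpha\big)\qquad\text{for all ranges }W.\tag{9}$$
Set $\Sigma=32L\Gamma U=O(m^3d^2\Lambda^3)$ and $\alpha=1/(K\Sigma)$. This gives the claimed size and running time.

**Step 4: all losses at once.** Fix $x,\phi,h$, and put $F=\mathbb E_\mu\phi(|a\cdot x|)$. The case $F=0$ is trivial. Otherwise let
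$$g(z)=\frac{h(a(z)\cdot x)}{32L\Gamma u'(z)F},$$
with $g=0$ on the dummy symbol. By (7) and (8), $0\le g\le1$. Also $\mathbb E_Pg\le1/\Sigma$.

Since $h$ is quasiconvex, each set $\{g>s\}$ is a disjoint union of at most $K$ ranges. Integrating (9) over $s\in[0,1]$ gives
$$|\mathbb E_{\hat P}g-\mathbb E_Pg|\le\tfrac\varepsilon2(\mathbb E_Pg+K\alpha)\le\varepsilon/\Sigma.$$
Multiplying by $N\Sigma F$ gives the theorem. ∎

**Logistic regression and SVMs.** Suppose one table holds a label $y\in\{\pm1\}$, and write $u=y\,a\cdot x$ for the margin. Small relative-error coresets need an assumption here, even for one table [MSSW18]. We use the standard one: for some $\beta\ge1$ and all $x$,
$$\mathbb E_\mu u_+\le\beta\,\mathbb E_\mu u_-.$$

Let $h(u)=\ln(1+e^{-u})$ or $h(u)=(1-u)_+$, and put $\bar h=\mathbb E_\mu h(u)$. Since $h(u)\ge u_-$, we have $\mathbb E_\mu|u|\le(1+\beta)\bar h$. Jensen's inequality gives $\bar h\ge h(\beta\bar h)$, so $\bar h=\Omega(1/\beta)$. Hence $\mathbb E_\mu(1+|u|)=O(\beta)\bar h$.

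Split the join by label. Apply Theorem 3 to each part, with $\phi(u)=1+u$ and accuracy $\Theta(\varepsilon/\beta)$. With probability at least $0.8$, the union is a relative-error coreset for both losses. For a fixed query it takes time $\tilde O(S+d^4\beta^2/\varepsilon^2)$.

## 7. Cyclic joins

By Proposition 11, it suffices to implement (P1) and (P2).

**Proof of Theorem 4(a).** The PANDA algorithm [ANS25] expresses $J$, in time $\tilde O(n^{\mathrm{subw}})$, as a union of $c=O(1)$ acyclic joins $J_1,\dots,J_c$. Each is a join of relations of size $\tilde O(n^{\mathrm{subw}})$ on the bags of a tree decomposition of the query. The joins $J_i$ may overlap.

In each $J_i$, attach every input table as a leaf to a bag that covers its join attributes. Keep the features in these leaves. Each $J_i$ then has input size $O(\mathrm{nnz})+\tilde O(n^{\mathrm{subw}})$.

For (P1), let $A_i$ be the design matrix of $J_i$. Then
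$$\|Ax\|_p^p\le\sum_i\|A_ix\|_p^p\le c\|Ax\|_p^p.$$
So the proof of Lemma 8 applies to the stacked skeletons.

For (P2), use the rejection sampler of Lemma 9 with the items of all $J_i$ pooled, and with $L$ replaced by its maximum over $i$. As in [KL83], multiply the acceptance probability by $1/|\{i:z\in J_i\}|$. This number is found by $O(1)$ lookups. Accepted rows have the required law on $J$, and the acceptance probability is $\Omega(1)$. ∎

For part (b), a **box** is a product $X_1\times\dots\times X_m$ with $X_j\subseteq T_j$. Running the emptiness algorithm on the subtables tests whether a box meets $J$.

Dell, Lapinskas and Meeks [DLM22] show that, for fixed $m$, such a test gives two further operations. One can count the rows of $J$ in a box within a factor $1\pm\delta$. One can also sample such a row within total variation $\delta$ of uniform. Both take time $\mathcal T\cdot\mathrm{poly}(\log n,1/\delta)$.

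The remaining obstacle is again cancellation. The next lemma handles it with boxes.

**Lemma 13.** For $y\in\mathbb R^d$ and $\lambda>0$, let $W(y,\lambda)$ be the set of $z\in\prod_jT_j$ such that
$$\operatorname{dist}\Big(\sum_j\lfloor f_{z_j}\cdot y/\lambda\rfloor,\ 8m\mathbb Z\Big)>m.$$
Then $W(y,\lambda)$ is a disjoint union of at most $(8m)^m$ boxes, and
$$2m\lambda\le|a(z)\cdot y|<4m\lambda\ \Longrightarrow\ z\in W(y,\lambda)\ \Longrightarrow\ |a(z)\cdot y|\ge\lambda.$$

*Proof.* Colour each tuple $t$ by $\lfloor f_t\cdot y/\lambda\rfloor\bmod 8m$. Membership depends only on the $m$ colours, which gives the boxes.

The sum of floors differs from $a(z)\cdot y/\lambda$ by less than $m$. Under the first condition its absolute value lies in $(m,5m)$, so $z\in W(y,\lambda)$. If $z\in W(y,\lambda)$, its absolute value is at least $m+1$, so $|a(z)\cdot y|\ge\lambda$. ∎

**Proof of Theorem 4(b).** In this proof, "polynomial" means polynomial in $d$, $\log\Delta$, $\log n$ and $1/\varepsilon$.

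**(P1).** Let $y$ be an integer vector of polynomial bit length. We can find a row with $a(z)\cdot y\ne0$, or learn that none exists. To do so, test the boxes of $W(y,\lambda)$ at the polynomially many relevant dyadic scales $\lambda$. Then bisect a box that meets $J$.

Apply this to an integer basis of the kernel of the rows found so far. After at most $d$ successful rounds we have a basis of the row space, and hence a column basis.

Restricted to these columns, $A$ is an integer matrix with $\det(A^\top A)\ge1$. Its singular values therefore lie in $[\|A\|_F^{1-d},\|A\|_F]$, where $\|A\|_F^2\le n^md\Delta^2$. Thus a multiple of the identity satisfies (P1), with $\log\kappa$ polynomial.

**(P2).** Write $Q^{-1}=\sum_{i=1}^dy_iy_i^\top$. The rows are integer vectors and $2^{-\ell}dH\preceq Q\preceq dH$. So all nonzero values of $\nu_Q$ lie in a known interval $[\nu_-,\nu_+]$, with $\log(\nu_+/\nu_-)$ polynomial. Define
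$$u(z)=\sum_{i=1}^d\sum_\lambda\lambda^p\,\mathbf 1[z\in W(y_i,\lambda)],$$
where $\lambda$ ranges over the powers of two in $[\nu_-/(4m\sqrt d),\,\nu_+]$.

We have $\nu_Q(z)/\sqrt d\le\max_i|a(z)\cdot y_i|\le\nu_Q(z)$. Lemma 13 and a geometric series give
$$\big(\nu_Q(z)/(4m\sqrt d)\big)^p\le u(z)\le O(d)\,\nu_Q(z)^p.$$

The function $u$ is a nonnegative combination of polynomially many box indicators. By [DLM22], we can estimate $\sum_{z\in J}u(z)$ and sample from $J$ proportionally to $u$, with any inverse-polynomial error.

Accept a sample with probability $(\nu_Q(z)/(4m\sqrt d))^p/u(z)$. The acceptance rate is $d^{-O(1)}$, and estimating it gives the normalizer. Only polynomially many trials are needed, so their total error can be made smaller than $\delta$. This implements (P2) with $\tilde\nu=\nu_Q$. ∎

Part (b) uses nothing about $J$ except the box test. It therefore also applies to joins with projections or inequality conditions whenever that test is available.
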